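\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Lv}{{\Lambda^{\!\vee}}}
\newcommand{\Lt}{\widetilde{\Lv}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\mA}{\mathcal A}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mTT}{\mathcal T\rtimes\{\pm1\}}
\newcommand{\Isom}{\mathcal{I}som}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
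\newcommand{\inv}{^{-1}}

\title{Reflections in a Categorical Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ganter's theorem that the centraliser of the basic representation of $\mT_\bbC\rtimes\{\pm1\}$, for $\mT$ a categorical torus, is the extraspecial categorical $2$-group. We solve one functional equation on the Lie algebra and read the theorem off from its general solution. We also recover her description of the automorphisms of $\mTT$ by restricting them to a groupoid of reflections. This needs no Lie group cohomology and works for every even lattice.
\end{abstract}

\maketitle

\section{Introduction}
The constructions of the Monster by Griess \cite{Griess82} and by Frenkel, Lepowsky and Meurman \cite{FLM88} start from a group of shape $2^{1+24}.Co_1$, built out of the Leech lattice. The Monster also carries a degree three cohomology class of order $24$ \cite{JF19}, and hence has a categorical extension. In search of a natural home for that extension, Ganter \cite{Ganter24} looked for the ingredients of $2^{1+24}.Co_1$ among the symmetries of categorical tori.

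An even lattice $(\Lv,I)$ determines a categorical torus $\mT$ with an involution \cite{Ganter18}, and the complexified semi-direct product $\mT_\bbC\rtimes\{\pm1\}$ has a basic representation. The central result of \cite{Ganter24}, Theorem 4.3 there, identifies its centraliser with an explicit crossed module $E$. For the Leech lattice, $\pi_0(E)$ is the extraspecial group $2^{1+24}$. Ganter's proof, the only one we know of, gives a map $F$ from $E$ to the centraliser and then makes three computations with functions on the torus: one for $\pi_1$, one for injectivity on $\pi_0$, and a longer one for surjectivity on $\pi_0$.

Our proof takes place on the Lie algebra $\fh$. The centraliser is defined by three conditions, and we begin by discarding all but the cocycle condition. The group $\fh\rtimes\{\pm1\}$ acts transitively on $\fh$, and the stabiliser of the origin is generated by a reflection. So a cocycle is a coboundary times a sign. The other two conditions then say only which multipliers the cobounding function has. This gives a normal form for the elements of the centraliser, which replaces all three computations. It also reduces the check that $F$ is a homomorphism, largely left to the reader in \cite{Ganter24}, to a few lines. The whole argument is in Section \ref{sec:proof}.

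Section \ref{sec:aut} is independent of Section \ref{sec:centraliser}. It concerns the other appearance of the extraspecial group in \cite{Ganter24}, in the automorphisms of $\mTT$ (Theorem 6.4 there). The original proof assumes $I$ to be unimodular. It uses the cohomological classification of categorical extensions, a spectral sequence, and a weak homomorphism whose axioms require a long computation that is not printed. We observe that the involutions in the non-identity component of $\mTT$ form the action groupoid of the double cover of the lattice, and we show that restricting automorphisms to this groupoid is an equivalence. The Conway group $Co_1$ appears as a corollary.

\subsection{Attributions}
Both theorems, the second in the unimodular case, are due to Ganter, as are the map $F$ and the automorphisms in Example \ref{exa:aut}. Lemma \ref{lem:cocycles} is a special case of the principle, familiar from Mackey's theory of induction and from Shapiro's lemma \cite[III.6]{Brown82}, that cocycles of a transitive action are governed by a stabiliser. Evaluation at the base point is also the source of the function used in Ganter's surjectivity argument. The continuity argument that opens Lemma \ref{lem:shape}, and the use of normal forms for monoidal functors, can be found in Waldorf's work on the automorphisms of the T-duality $2$-group \cite{Waldorf22}. Our groupoid of reflections is a relative of the fixed point category in \cite[Section 6]{Ganter18}.

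\section{Background on crossed modules and categorical tori}
\subsection{Crossed modules}
Our conventions are those of \cite{Ganter24}. A crossed module $\Psi$ is a group homomorphism $\psi\colon G_1\to G_0$, with a right action of $G_0$ on $G_1$, such that $\psi(\alpha^s)=s\inv\psi(\alpha)s$ and $\beta^{\psi(\alpha)}=\alpha\inv\beta\alpha$. Its strict categorical group $\mS(\Psi)$ has objects $G_0$ and arrows $G_0\ltimes G_1$, where $(s,\alpha)$ goes from $s$ to $s\psi(\alpha)$. One recovers $G_1$ as the group of arrows leaving the unit object, with $G_0$ acting by conjugation.

Put $\pi_0=\coker(\psi)$ and $\pi_1=\ker(\psi)$. A strict homomorphism is a pair of group homomorphisms respecting the structure maps and the actions. It is an \emph{equivalence} if it is bijective on $\pi_0$ and on $\pi_1$. Crossed modules, or their categorical groups, are called equivalent if a chain of equivalences joins them.

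\subsection{Categorical tori}
Fix a lattice $\Lv$ with an even symmetric bilinear form $I$, possibly degenerate, and an integral bilinear form $J$ with $I=J+J^t$. Put $\ft=\Lv\otimes\bbR$ and $\fh=\Lv\otimes\bbC$, and write $\exp$ for the quotient maps to $T=\ft/\Lv$ and $T_\bbC=\fh/\Lv$. Bilinear forms are extended to $\ft$ and $\fh$. Let
\[
  G=\ft\rtimes\{\pm1\},\qquad G_\bbC=\fh\rtimes\{\pm1\},\qquad \sigma=(0,-1).
\]
The element $s=(x,\epsilon)$ acts on the Lie algebra by $s(y)=x+\epsilon y$. We write $x$ for the \emph{translation} $(x,1)$, and call the elements $x\sigma=(x,-1)$ \emph{reflections}.

The categorical groups $\mTT$ and $\mT_\bbC\rtimes\{\pm1\}$ are given by the crossed modules
\begin{align*}
  \Lv\times\bbR/\bbZ&\longrightarrow G, & (m,r)&\longmapsto m, & (m,r)^{(x,\epsilon)}&=(\epsilon m,\,r+J(m,x)),\\
  \Lv\times\bbC^\times&\longrightarrow G_\bbC, & (m,z)&\longmapsto m, & (m,z)^{(x,\epsilon)}&=(\epsilon m,\,ze^{2\pi iJ(m,x)}).
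\end{align*}

\subsection{The extraspecial categorical $2$-group}
Let $\Lt$ be the set $\Lv\times\bbZ/2\bbZ$ with the multiplication
\begin{equation}\label{eq:cover}
  (n,\iota)(k,\iota')=(n+k,\ \iota+\iota'+J(k,n)).
\end{equation}
This is a double cover of the lattice with commutator $I$ modulo $2$. The elements $(2m,0)$ form a central subgroup, which we denote by $2\Lv$.

\begin{Def}[{\cite[Definition 4.2]{Ganter24}}]
The crossed module $E$ is given by
\[
  \eta\colon\Lv\times\bbC^\times\longrightarrow\Lt,\qquad \eta(m,z)=(2m,0),\qquad (m,z)^{(n,\iota)}=(m,(-1)^{J(n,m)}z).
\]
\end{Def}
Thus $\pi_1(E)=\bbC^\times$ and $\pi_0(E)=\Lt/2\Lv$.

\section{The centraliser of the basic representation}\label{sec:centraliser}
\subsection{Definitions}
Let $M$ be the group of nowhere vanishing holomorphic functions on $\fh$. We identify the group $\mO^\times$ of such functions on $T_\bbC$ with the subgroup of $\Lv$-periodic elements of $M$. For $u\in M$ and $s\in G_\bbC$, put
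\[
  \partial u(s)=\frac{u}{u\circ s}.
\]
The group $\Aut(T_\bbC)$ of biholomorphic maps acts on $\mO^\times$ by $\zeta^h=\zeta\circ h$, which makes the trivial map $\mO^\times\to\Aut(T_\bbC)$ a crossed module. The analytic \emph{basic representation} $r_{bas}^{an}$ of $\mT_\bbC\rtimes\{\pm1\}$ is the strict homomorphism to this crossed module given by
\[
  r_0(s)(\exp y)=\exp(s(y)),\qquad r_1(m,z)(y)=ze^{2\pi iJ(m,y)}.
\]
For a map $\chi\colon G_\bbC\to M$, we write $\chi(s,y)=\chi(s)(y)$, and we call $\chi$ analytic if this function is holomorphic on $G_\bbC\times\fh$.

\begin{Def}[{\cite[Section 4.1]{Ganter24}}]
Let $C_0$ be the group of pairs $(h,\chi)$, with $h\in\Aut(T_\bbC)$ and $\chi\colon G_\bbC\to\mO^\times$ analytic, such that
\begin{enumerate}
  \item[(C1)] $h$ commutes with every $r_0(s)$,
  \item[(C2)] $\chi(m)=r_1(m,z)\inv\, r_1(m,z)^h$ for all $(m,z)\in\Lv\times\bbC^\times$,
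  \item[(C3)] $\chi(st,y)=\chi(s,t(y))\,\chi(t,y)$ for all $s,t\in G_\bbC$ and $y\in\fh$.
\end{enumerate}
The product is $(h,\chi)(h',\chi')=(hh',\,s\mapsto\chi'(s)\chi(s)^{h'})$. The \emph{centraliser} $C(r_{bas}^{an})$ is the crossed module
\[
  \gamma\colon\mO^\times\longrightarrow C_0,\qquad \gamma(\zeta)=(\id,\partial\zeta),\qquad \zeta^{(h,\chi)}=\zeta^h.
\]
\end{Def}

\subsection{Computing the centraliser}\label{sec:proof}
We first solve (C3) without asking for periodicity. For $\iota\in\bbZ/2\bbZ$, write $\epsilon^\iota$ for the character $(x,\epsilon)\mapsto\epsilon^\iota$ of $G_\bbC$.

\begin{Lem}\label{lem:cocycles}
The analytic maps $\chi\colon G_\bbC\to M$ satisfying \textup{(C3)} are exactly the maps $\epsilon^\iota\partial u$ with $u\in M$. Here $\iota$ is unique, and $u$ is unique up to a constant factor.
\end{Lem}
\begin{proof}
The map $\chi=\epsilon^\iota\partial u$ satisfies (C3) and has
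\begin{equation}\label{eq:values}
  \chi(\sigma,0)=(-1)^\iota,\qquad \chi(x,0)=u(0)/u(x)\quad(x\in\fh).
\end{equation}
This gives uniqueness. For an arbitrary solution, $\chi(-,0)$ is a character on the stabiliser $\langle\sigma\rangle$ of $0$, so we may use \eqref{eq:values} and $u(0)=1$ to define $\iota$ and $u$. It remains to note that a solution is determined by the values \eqref{eq:values}. Indeed, (C3) at $y=0$ gives first $\chi(x\sigma,0)$, and then every $\chi(s,t(0))$.
\end{proof}

For $n\in\Lv$, let $u_n(y)=e^{-\pi iJ(y,n)}$, so that
\begin{equation}\label{eq:un}
  \partial u_n(s,y)=e^{\pi iJ(s(y)-y,\,n)}.
\end{equation}

\begin{Thm}[{\cite[Theorem 4.3]{Ganter24}}]\label{thm:main}
The formulas
\[
  F_0(n,\iota)=\big(\exp(\tfrac n2),\ \epsilon^\iota\partial u_n\big),\qquad F_1(m,z)=z\,u_{2m},
\]
where $\exp(\frac n2)$ acts by translation, define an equivalence of crossed modules $F\colon E\to C(r_{bas}^{an})$.
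\end{Thm}
\begin{proof}
A map $h$ commutes with all translations and with inversion if and only if it is the translation by a point $h(1)=h(1)\inv$. So (C1) says that $h=\exp(\frac n2)$ for some $n\in\Lv$. Condition (C2) then reads
\begin{equation}\label{eq:C2}
  \chi(m)=(-1)^{J(m,n)}=\partial u_n(m).
\end{equation}

For $k\in\Lv$, formula \eqref{eq:un} gives
\[
  \partial u_n(s,y+\tfrac k2)=\epsilon^{J(k,n)}\,\partial u_n(s,y).
\]
For $k\in2\Lv$, this says that $\partial u_n(s)$ is periodic, so $F_0$ takes values in $C_0$. For general $k$, it says that $F_0$ respects the product \eqref{eq:cover}. The map $F_1$ is a homomorphism with $\gamma F_1=F_0\eta$, and it is equivariant because $u_{2m}(y+\frac n2)=(-1)^{J(n,m)}u_{2m}(y)$. Hence $F$ is a strict homomorphism.

Now let $(\exp(\frac n2),\chi)\in C_0$. By Lemma \ref{lem:cocycles}, we can write $\chi=\epsilon^\iota\partial(u_n\zeta)$ with $\zeta\in M$, and \eqref{eq:C2} says that $\zeta$ is periodic. So every element of $C_0$ has the form
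\[
  \big(\exp(\tfrac n2),\ \epsilon^\iota\partial(u_n\zeta)\big)=F_0(n,\iota)\,\gamma(\zeta),\qquad \zeta\in\mO^\times,
\]
and $\pi_0(F)$ is surjective. By the uniqueness in the lemma, this element is trivial exactly when $n\in2\Lv$, $\iota=0$ and $u_n\zeta$ is constant, that is, when
\[
  (n,\iota)=\eta(\alpha)\quad\text{and}\quad\zeta=F_1(\alpha)\inv
\]
for a necessarily unique $\alpha\in\Lv\times\bbC^\times$. So $\pi_0(F)$ is injective and, taking $(n,\iota)=(0,0)$, $\pi_1(F)$ is bijective.
\end{proof}

By \eqref{eq:un}, our $F$ is the map of \cite{Ganter24}. We add that the meaning given to the word `analytic' does not matter: every solution $\chi\colon G_\bbC\to M$ of (C3) is analytic. To see this, construct the function $u$ as in Lemma \ref{lem:cocycles}. Then $c(x,y)=u(x+y)/(u(x)u(y))$ is symmetric and holomorphic in $y$, hence holomorphic by Hartogs' theorem on separate holomorphy. Therefore so is $u(2y)=c(y,y)\,\partial u(\sigma,y)/c(y,-y)$.

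\section{Automorphisms of $\mTT$}\label{sec:aut}
\subsection{Isometries of the double cover}
As in \cite{FLM88}, we consider the group $O(\Lt)$ of automorphisms of $\Lt$ that cover an element of the isometry group $O(\Lv,I)$. For an isometry $f$, the form $J-f^*J$ is alternating, so there is an integral bilinear form $B$ with
\begin{equation}\label{eq:B}
  B-B^t=J-f^*J.
\end{equation}
By \eqref{eq:cover} and \eqref{eq:B}, the map
\[
  g_{f,B}(m,\iota)=(fm,\ \iota+B(m,m))
\]
lies in $O(\Lt)$. Every element has this form, since two lifts of $f$ differ by the reduction modulo $2$ of some $\lambda\in\Hom(\Lv,\bbZ)$, and we may add $\lambda\otimes\lambda$ to $B$. Further, $g_{f,B}\,g_{f',B'}=g_{ff',\,f'^*B+B'}$. So $O(\Lt)$ is the group of pairs $(f,B)$ modulo even symmetric forms, which is how it appears in \cite[Definition 6.1]{Ganter24}. It preserves $2\Lv$. Conjugation by $\tilde n=(n,\iota)$ is the element $c_{\tilde n}=g_{\id,B}$ with $B(m,m)\equiv I(n,m)$ modulo $2$.

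\begin{Def}[{\cite[Definition 6.3]{Ganter24}}]
The crossed module $\Xi'$ is given by\footnote{Explicitly, $g_{f,B}\inv(n,\iota)=(f\inv n,\iota+B(f\inv n,f\inv n))$. The summand $\iota$ is missing from the formula printed in \cite{Ganter24}. It is needed for the identity to act trivially.}
\[
  \Lt/2\Lv\longrightarrow T\rtimes O(\Lt),\qquad \tilde n\longmapsto\big(\exp(\tfrac n2),c_{\tilde n}\big),\qquad \tilde n^{(t,g)}=g\inv(\tilde n).
\]
\end{Def}

\subsection{The groupoid of reflections}
The arrows of $\mTT$ have the form $(x,m,r)\colon x\to x+m$ or $(x,m,r)\sigma\colon x\sigma\to(x+m)\sigma$. Composition, written $\circ$, adds the entries $m$ and the entries $r$. The monoidal product, written as juxtaposition, is determined by
\[
  (x,m,r)(y,n,r')=(x+y,\,m+n,\,r+r'+J(m,y)),\qquad \sigma(x,m,r)\sigma=(-x,-m,r).
\]
The \emph{scalars} $(0,0,r)$ are central, and we write $\phi+r$ for the product of an arrow $\phi$ with a scalar. In this way the automorphisms of any object are identified with $\bbR/\bbZ$.

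\begin{Def}
The groupoid $\mR$ has the reflections as its objects. Its arrows are those arrows $\phi$ between reflections whose monoidal square $\phi^2$ is the identity.
\end{Def}

The square of $(x,m,r)\sigma$ is the scalar $2r-J(m,x)$. So this arrow lies in $\mR$ if and only if
\[
  r=\tfrac12\big(J(m,x)+\iota\big)\qquad\text{for some }\iota\in\bbZ/2\bbZ.
\]
We call $(m,\iota)$ its \emph{label}. If we follow it by the arrow with source $(x+m)\sigma$ and label $(n,\iota')$, the composite has label $(m+n,\iota+\iota'+J(n,m))$. This is the product \eqref{eq:cover}. Hence $\mR$ is the action groupoid of $\Lt$ acting on $\ft$ by translations.

Let $\Isom(\mR)$ be the strict categorical group whose objects are the smooth automorphisms of $\mR$ of the form $x\sigma\mapsto(fx+b)\sigma$ on objects, with $f\in O(\Lv,I)$ and $b\in\ft$, and whose arrows are the smooth natural transformations.

\begin{Lem}\label{lem:isom}
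The categorical group $\Isom(\mR)$ has objects $\ft\rtimes O(\Lt)$ and is equivalent to $\mS(\Xi')$.
\end{Lem}
\begin{proof}
The space $\ft$ is connected and $\Lt$ is discrete. So an object of $\Isom(\mR)$ acts on all labels by a single automorphism $g$ covering $f$, and amounts to the pair $(b,g)$. For the same reason, all components of a natural transformation have the same label.

Associate to $\tilde n\in\Lt$ the transformation with source the identity functor and label $\tilde n\inv$. Its target is $(-n,c_{\tilde n})$. The horizontal composite of the transformations for $\tilde n$ and $\tilde k$ has label $\tilde n\inv c_{\tilde n}(\tilde k\inv)=(\tilde n\tilde k)\inv$. So the crossed module of $\Isom(\mR)$ is
\[
  \Lt\longrightarrow\ft\rtimes O(\Lt),\qquad \tilde n\longmapsto(-n,c_{\tilde n}),\qquad \tilde n^{(b,g)}=g\inv(\tilde n).
\]
The invariant subgroup $2\Lv$ on the left maps isomorphically onto $2\Lv\subset\ft$. Dividing by both is an equivalence, and $b\mapsto\exp(b/2)$ identifies the quotient with $\Xi'$.
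\end{proof}

\subsection{Weak automorphisms}
An object of $\mA ut^+(\mTT)$, called an \emph{automorphism} below, is a smooth endofunctor $P$, bijective on objects and on arrows and fixing the unit and its scalars, together with smooth natural arrows
\[
  K_{s,t}\colon P(s)P(t)\longrightarrow P(st).
\]
These satisfy the associativity axiom and are identities when $s$ or $t$ is the unit. The arrows of $\mA ut^+(\mTT)$ are the smooth monoidal transformations. This is the categorical group of centre preserving weak automorphisms of \cite[Section 2.3]{Ganter24}. Our arguments are unchanged if `smooth' is read as `continuous' or `real analytic'.

\begin{Lem}\label{lem:shape}
On objects, an automorphism is given by $P(x)=fx$ and $P(x\sigma)=(fx+b)\sigma$, with $f\in O(\Lv,I)$ and $b\in\ft$. The $K_{s,t}$ are scalars $\kappa(s,t)$, forming a $2$-cocycle on $G$, and for $x,y\in\ft$ we have
\begin{equation}\label{eq:commutator}
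  \kappa(x,y)-\kappa(y,x)=J(x,y)-J(fx,fy)\quad\text{in }\bbR/\bbZ.
\end{equation}
\end{Lem}
\begin{proof}
Being continuous, pointed and bijective, $P$ preserves both components of $G$. The objects $P(x)P(t)$ and $P(xt)$ differ by a lattice vector that is continuous in $x\in\ft$ and zero at $x=0$, so they are equal. This gives the formulas on objects with $f$ linear, and $f\Lv=\Lv$ because $P$ is an isomorphism of groupoids. These formulas define a group automorphism of $G$. Hence $K$ is scalar, and the associativity axiom is the cocycle condition. Naturality of $K$ says that
\begin{equation}\label{eq:natural}
  P(\phi\psi)+\kappa(s,t)=P(\phi)P(\psi)+\kappa(s',t')
\end{equation}
for $\phi\colon s\to s'$ and $\psi\colon t\to t'$. In particular, $P(\phi+r)=P(\phi)+r$.

Any arrow $\alpha\colon0\to m$ satisfies $\alpha\id_y=\id_y\alpha+J(m,y)$. Apply $P$, use \eqref{eq:natural}, and compare with the same relation for $P(\alpha)$ and $fy$. The result is \eqref{eq:commutator} for $x=m$. Both sides of \eqref{eq:commutator} are continuous and biadditive, the left side being the commutator of a central extension of $\ft$. Their values at $(m/N,y)$ are their values at $(m,y/N)$, so they agree everywhere by density. Taking $x=y$, the continuous function $J(x,x)-J(fx,fx)$ is integer valued, hence zero. So $f$ is an isometry.
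\end{proof}

We may \emph{transport} $P$ along any smooth family of arrows $\nu_s\colon P'(s)\to P(s)$, provided that $P'$ is a bijection of $G$ and $\nu$ is the identity at the unit. For $\phi\colon s\to s'$, one sets
\[
  P'(\phi)=\nu_{s'}\inv\circ P(\phi)\circ\nu_s,\qquad K'_{s,t}=\nu_{st}\inv\circ K_{s,t}\circ(\nu_s\nu_t).
\]
These formulas say exactly that $\nu$ is a monoidal transformation from $P'$ to $P$. For a reflection $\tau$, they give
\begin{equation}\label{eq:square}
  \kappa'(\tau,\tau)=\kappa(\tau,\tau)+\nu_\tau^2.
\end{equation}

Call $P$ \emph{normalised} if $\kappa(\tau,\tau)=0$ for all reflections $\tau$. The reflections form an affine space, so $-\kappa(\tau,\tau)$ has a smooth half $\nu_\tau\in\bbR/\bbZ$. Transport along these scalars, with $\nu_x=0$ on translations, normalises $P$. Further, the cocycle of a composite $PQ$ is $\kappa_Q+Q^*\kappa_P$. So the normalised automorphisms form a full categorical subgroup $\mA$, whose inclusion in $\mA ut^+(\mTT)$ is an equivalence.

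If $P$ is normalised, \eqref{eq:natural} gives $P(\phi^2)=P(\phi)^2$ for arrows between reflections, so $P$ restricts to an automorphism of $\mR$. By \eqref{eq:square}, the arrows of $\mA$ restrict as well. We obtain a strict monoidal functor
\[
  res\colon\mA\longrightarrow\Isom(\mR).
\]

\begin{Exa}\label{exa:aut}
Conjugation by an element of $G$ is strict, hence normalised. Conjugation by $a\in\ft$ sends $(x,m,r)\sigma$ to $(x+2a,m,r+J(m,a))\sigma$. It preserves labels, and restricts to $(2a,\id)$. Conjugation by $\sigma$ restricts to $(0,g_{-\id,0})$.

For $(f,B)$ as in \eqref{eq:B}, define a functor and a cocycle by
\[
  P\big((x,m,r)\sigma^j\big)=(fx,\,fm,\,r+B(x,m))\sigma^j,\qquad \kappa\big((x,\epsilon),(y,\delta)\big)=B(x,\epsilon y).
\]
For $\phi=(x,m,r)$ and $\psi=(y,n,r')\sigma^j$, condition \eqref{eq:natural} reduces to
\[
  J(m,y)+B(y,m)\equiv J(fm,fy)+B(m,y)\mod\bbZ,
\]
which holds by \eqref{eq:B}. For $\phi=(x,m,r)\sigma$, one replaces $(y,n)$ by $(-y,-n)$. So $P$ is an automorphism, and transport along $\nu_{x\sigma}=\frac12B(x,x)$ normalises it. The result sends $(0,m,\frac\iota2)\sigma$ to $(0,fm,\frac\iota2-\frac12B(m,m))\sigma$, and therefore restricts to $(0,g_{f,B})$.
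\end{Exa}

\begin{Thm}[{compare \cite[Theorem 6.4]{Ganter24}}]
For every even form $I$, the functor $res$ is an equivalence. Consequently,
\[
  \mA ut^+(\mTT)\simeq\mS(\Xi').
\]
\end{Thm}
\begin{proof}
By Example \ref{exa:aut}, $res$ is surjective on objects.

A monoidal automorphism of the identity functor is a character $G\to\bbR/\bbZ$ that is constant on isomorphism classes. Every translation is a commutator, so there are exactly two of these, with values $0$ and $\frac12$ on the reflections. They restrict to the two automorphisms of $\id_\mR$, labelled $(0,0)$ and $(0,1)$. So $\pi_1(res)$ is bijective.

Suppose that $res(P)$ is isomorphic to $\id_\mR$. Then $f=\id$. Extend the isomorphism by identities over the translations, and transport $P$ along it. Now $P$ is the identity on all objects and on $\mR$, and it is still normalised by \eqref{eq:square}. A second transport, along the scalars $\nu_x=\kappa(x\sigma,\sigma)$ and $\nu_\tau=0$, keeps these properties and makes $\kappa(x\sigma,\sigma)=0$.

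Consider the central extension of $G$ defined by $\kappa$, with its section $s\mapsto\widehat s$. The element $\widehat x=\widehat{x\sigma}\,\widehat\sigma$ is a product of two involutions, so conjugation by $\widehat\sigma$ inverts it. The elements $\widehat x$ commute by \eqref{eq:commutator}. Hence $\widehat\sigma$ also inverts the central element
\[
  \kappa(x,y)=\widehat x\;\widehat y\;\big(\widehat{x+y}\big)\inv.
\]
So $2\kappa(x,y)=0$, and $\kappa(x,y)=0$ by continuity. The elements $\widehat x$ and $\widehat\sigma$ thus satisfy the defining relations of $G$, and $\widehat{x\sigma}=\widehat x\,\widehat\sigma$. Therefore $\kappa=0$, and $P$ is a homomorphism on arrows. It fixes the scalars and the arrows of $\mR$, which together generate the group of arrows. So $P$ is the identity, and $\pi_0(res)$ is injective.

The last assertion follows from Lemma \ref{lem:isom}.
\end{proof}

\begin{Cor}
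The quotient of $\pi_0\mA ut^+(\mTT)$ by the classes of inner automorphisms is an extension of $O(\Lv,I)/\{\pm\id\}$ by the cokernel of
\[
  \Lv\longrightarrow\Hom(\Lv,\bbZ/2\bbZ),\qquad n\longmapsto I(n,-).
\]
For the Leech lattice, it is the Conway group $Co_1$.
\end{Cor}
\begin{proof}
By the theorem and Example \ref{exa:aut}, this is the quotient of $O(\Lt)$ by the elements $c_{\tilde n}$ and the central element $g_{-\id,0}$, whose square is trivial. The kernel of $O(\Lt)\to O(\Lv,I)$ is $\Hom(\Lv,\bbZ/2\bbZ)$, and in it $c_{\tilde n}$ corresponds to $I(n,-)$. If $I$ is unimodular, the cokernel vanishes.
\end{proof}

\end{document}
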